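\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\osc}{\mathop{\mathrm{osc}}}
\newcommand{\pf}{\noindent{\bf Proof}~~}
\newcommand{\epf}{\quad$\Box$\medskip}

\title{Global bounded solutions of the Keller--Segel system\\
with non-decaying initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}
This paper deals with the Keller--Segel system
\[
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad \tau v_t=\Delta v-v+u
\]
in $\R^n$, for $n\ge1$, $\tau\ge0$ and bounded initial data about whose behaviour at infinity nothing is assumed. We show that $1$ is a critical density: a solution which stays below some $A<1$ for a sufficiently long but fixed time is global, remains below $1$, and approaches a solution of $\rho_t=\Delta(\rho-\frac12\rho^2)$ uniformly in space. This fails for every $A>1$. It follows that each constant state $m\in[0,1)$ is stable under perturbations for which $u_0-m$ and $\nabla v_0$ are small merely in the uniformly local spaces $L^{n/2}_\ul$ and $L^n_\ul$ ($n\ge2$). In the plane, we extend global existence below the mass $8\pi$ to data of infinite mass, by imposing the mass condition only on discs of a fixed large radius.

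\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{ks}
\left\{
\begin{array}{ll}
u_t=\Delta u-\nabla\cdot(u\nabla v), & x\in\R^n,\ t>0,\\[3pt]
\tau v_t=\Delta v-v+u, & x\in\R^n,\ t>0,\\[3pt]
u(x,0)=u_0(x),\quad \tau v(x,0)=\tau v_0(x), & x\in\R^n,
\end{array}
\right.
\end{equation}
where $n\ge1$, $\tau\ge0$ and, throughout the paper,
\begin{equation}\label{data}
0\le u_0\in L^\infty(\R^n),\qquad 0\le v_0\in W^{1,\infty}(\R^n).
\end{equation}
If $\tau=0$, then $v=(1-\Delta)^{-1}u$, and all terms containing $v_0$ are to be omitted. The model goes back to Keller and Segel \cite{KS}. Here $u$ is the density of cells which are attracted by a signal of concentration $v$ that they secrete.

Global existence has mainly been studied for populations of finite mass. In $\R^2$, solutions with $\int u_0<8\pi$ are global \cite{CC,Mi}, and the case $\int u_0=8\pi$ has recently been completed in \cite{Ho}. In bounded domains, small data lead to global bounded solutions \cite{W}, and smallness of the scale-invariant norms $\|u_0\|_{L^{n/2}}$ and $\|\nabla v_0\|_{L^n}$ suffices \cite{Cao}; see \cite{Ji} for data near positive constants.

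Much less is known about populations which fill the whole space, although every constant pair $(m,m)$ is a steady state. For $\tau=0$, Cygan, Karch, Krawczyk and Wakui \cite{CKKW} and Suguro \cite{Su} constructed solutions in uniformly local Lebesgue spaces, locally in time. It is also proved in \cite{CKKW} that $m>1$ is unstable, and that $m<1$ is stable under small perturbations in $L^p(\R^n)$ for suitable $p\in(\frac n2,n]$. Ahn, Kim and Kim \cite{AKK} obtained this dichotomy for $\tau=1$ and perturbations in $H^s\times H^{s+1}$. The state $m=1$ is treated in \cite{AKK,MWY}. All these global results require the data to approach a constant at infinity. To our knowledge it has remained open whether the uniformly local theory has a global counterpart, even when $u_0$ is an arbitrary function with small supremum and $v_0=0$.

The obstacle is a second critical scaling, which appears at large distances. There one expects $v\approx u$, so that \eqref{ks} resembles
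\begin{equation}\label{pme}
\rho_t=\nabla\cdot\big((1-\rho)\nabla\rho\big)=\Delta\big(\rho-\tfrac12\rho^2\big).
\end{equation}
The invariant norm of \eqref{pme} is that of $L^\infty$, and a bounded perturbation need not decay in time. The decay which controls the nonlinearity in the stability results above is therefore missing. Unlike \eqref{pme}, the system also has no maximum principle. For example, if $\tau=0$ and a nonconstant $u$ attains its maximum on an open set, then $u_t=u(u-v)>0$ there. Stability under bounded perturbations is known for some other equations, such as the Ginzburg--Landau equation \cite{HRS}.

We shall prove a regularity theorem on large scales, from which a maximum principle follows up to an error of order $1/t$. This part requires no smallness of the oscillation of $u$. Our main results are as follows.
\begin{itemize}
\item If $u\le A<1$ during a sufficiently long time, then the solution is global and bounded, and is asymptotically governed by \eqref{pme}. The number $1$ is optimal (Theorem \ref{th1} and Remark \ref{sharp}).
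\item This happens whenever the data are close, in the scale-invariant uniformly local norms, to a constant $m<1$ or to any slowly varying profile with values in $[0,A]$ (Theorem \ref{th2}).
\item If $n=2$, it also happens when every disc of a certain radius contains mass at most $M<8\pi$, under bounds of arbitrary size on the data (Theorem \ref{th3}).
\end{itemize}
The borderline cases $A=1$ and $M=8\pi$ are not treated.

\section{Preliminaries}

Constants may always depend on $n$ and $\tau$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$ and $\|f\|_{p,\ul}=\sup_x\|f\|_{L^p(B_1(x))}$. The following estimates can be found in \cite{MT} and \cite[Proposition 3.1]{CKKW}.

\begin{lem}\label{heat}
If $1\le q\le p\le\infty$ and $k\ge0$, then
\[
\|\nabla^ke^{t\Delta}f\|_{p,\ul}\le Ct^{-\frac k2}\big(1+t^{-\frac n2(\frac1q-\frac1p)}\big)\|f\|_{q,\ul}\qquad\text{for all }t>0.
\]
\end{lem}

We put $b=\nabla v$, so that
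\begin{equation}\label{ub}
u_t=\Delta u-\nabla\cdot(ub),\qquad \tau b_t=\Delta b-b+\nabla u .
\end{equation}
The corresponding integral equations, for $0\le s<t$, are
\begin{align}
u(t)&=e^{(t-s)\Delta}u(s)-\int_s^t\nabla\cdot e^{(t-\sigma)\Delta}(ub)(\sigma)\,d\sigma,\label{du}\\
b(t)&=\left\{\begin{array}{ll}
\displaystyle e^{\frac{t-s}\tau(\Delta-1)}b(s)+\frac1\tau\int_s^t\nabla e^{\frac{t-\sigma}\tau(\Delta-1)}u(\sigma)\,d\sigma&\text{if }\tau>0,\\[8pt]
\displaystyle\int_0^\infty\nabla e^{\sigma(\Delta-1)}u(t)\,d\sigma&\text{if }\tau=0.
\end{array}\right.\label{db}
\end{align}
In particular there is $k_0>0$ such that
\begin{equation}\label{bb}
\|b(t)\|_\infty\le\|\nabla v_0\|_\infty+k_0\sup_{0<s\le t}\|u(s)\|_\infty .
\end{equation}

\begin{lem}\label{loc}
Problem \eqref{ks} has a unique maximal mild solution on an interval $[0,\Tm)$ such that $u$, $v$ and $b$ are bounded on $\R^n\times(0,T)$ for all $T<\Tm$. It is nonnegative and smooth for $t>0$, and $u$ is unbounded if $\Tm<\infty$. If $u+|b|\le K$ on $\R^n\times(t-h,t)$, then each derivative of $u$ and $b$ at time $t$ is bounded in terms of $K$, $h$ and its order.
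\end{lem}

\pf This is standard. By \eqref{db} and Lemma \ref{heat}, the right-hand side of \eqref{du} is a contraction on a ball of $L^\infty(\R^n\times(0,T))$, with $T$ depending only on $\|u_0\|_\infty+\|\nabla v_0\|_\infty$. The extensibility criterion follows from \eqref{bb}, and nonnegativity from the comparison principle for each linear equation. Alternating use of \eqref{du} and \eqref{db} in H\"older spaces gives the bounds for the derivatives.\epf

We also need the solution of \eqref{pme} for rough data.

\begin{lem}\label{rho}
Let $A\in(0,1)$. For each measurable $\rho_0:\R^n\to[0,A]$ there is exactly one $\rho\in L^\infty(\R^n\times(0,\infty))$ with $0\le\rho\le A$ such that
\begin{equation}\label{weak}
\int_0^\infty\!\!\int\Big(\rho\varphi_t+\big(\rho-\tfrac12\rho^2\big)\Delta\varphi\Big)+\int\rho_0\varphi(\cdot,0)=0
\quad\text{for all }\varphi\in C_0^\infty(\R^n\times[0,\infty)).
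\end{equation}
The family of all these solutions is equicontinuous on compact subsets of $\R^n\times(0,\infty)$.
\end{lem}

\pf The equation is uniformly parabolic for $0\le\rho\le A$. Existence and equicontinuity thus follow by mollifying $\rho_0$ and using the maximum principle and the De Giorgi--Nash estimate \cite[Chapters III and V]{LSU}.

For uniqueness we use the classical device of integrating in time. Given two solutions, let $h=\rho_1-\rho_2$, $a=1-\frac12(\rho_1+\rho_2)\in[1-A,1]$ and $w(t)=\int_0^tah$. Then $\Delta w=h$ and $w_t=ah$. As $w(t)$ and $\Delta w(t)$ are bounded, so is $\nabla w(t)$. A computation, justified by mollification in $x$, gives
\[
\frac12\frac d{dt}\int|\nabla w|^2e^{-|x|}\le\int\big(-ah^2+|h||\nabla w|\big)e^{-|x|}\le C\int|\nabla w|^2e^{-|x|}.
\]
Since $w(0)=0$, we obtain $\nabla w=0$ and $h=0$.\epf

\section{Solutions below the critical density}

The purpose of this section is to prove the following.

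\begin{thm}\label{th1}
Let $A\in(0,1)$ and $K>0$. There are positive constants $T$ and $C_k$ $(k\ge0)$ with the following property. Suppose that $\|\nabla v_0\|_\infty\le K$, that $\Tm>T$ and that
\[
u\le A\qquad\text{in }\R^n\times(0,T].
\]
Then $\Tm=\infty$ and $u\le\frac{1+A}2$ in $\R^n\times(0,\infty)$. With
\[
\Theta=\osc_{\R^n\times[T/2,T]}u+\sup_{\R^n\times[T/2,T]}|\nabla v|,
\]
we have for $T\le s\le t$ and $k\ge1$
\begin{gather}
\inf_{\R^n} u(s)-\frac{C_0\Theta}s\le u(\cdot,t)\le\sup_{\R^n} u(s)+\frac{C_0\Theta}s,\label{max}\\
\|\nabla^ku(t)\|_\infty+\|\nabla^kv(t)\|_\infty\le C_k\Theta\,t^{-\frac k2}.\label{dec}
\end{gather}
Moreover, if $\rho$ is the solution from Lemma \ref{rho} with $\rho_0=u_0$, then
\begin{equation}\label{asy}
\|u(t)-\rho(t)\|_\infty+\|v(t)-\rho(t)\|_\infty\to0\qquad\text{as }t\to\infty .
\end{equation}
\end{thm}

In Lemmas \ref{hol}--\ref{grad} we consider a solution which, for some $T'\le\Tm$, satisfies
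\begin{equation}\label{H}
0\le u\le A<1\quad\text{and}\quad|b|\le K\qquad\text{in }\R^n\times(0,T').
\end{equation}
Constants may depend on $A$ and $K$, but not on $T'$ or on the solution. Let $Q_r(x,t)=B_r(x)\times(t-r^2,t)$ and $Q_r=Q_r(0,0)$. For $r^2\le t<T'$ we define
\[
\Phi(x,t;r)=\min_{c\in\R}\Big(\frac1{|Q_r|}\iint_{Q_r(x,t)}\big((u-c)^2+|b|^2\big)\Big)^{\frac12}\le1+K .
\]
Given $(x,t)$, $R\ge1$, $c\in\R$ and $\theta>0$, we set $\eps=1/R$ and
\begin{equation}\label{resc}
a(y,s)=u(x+Ry,t+R^2s),\qquad U=\frac{a-c}\theta,\qquad Z(y,s)=\frac R\theta\,b(x+Ry,t+R^2s).
\end{equation}
By \eqref{ub}, these functions solve
\begin{equation}\label{S}
U_s=\Delta U-\nabla\cdot(aZ+F),\qquad \eps^2(\tau Z_s-\Delta Z)+Z=\nabla U
\end{equation}
with $F=0$. The condition $A<1$ enters through the next inequality. Its counterpart for $H^s$ perturbations of a constant is used in \cite{AKK}.

\begin{lem}\label{cac}
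Let $\eps\in(0,1]$, $0\le a\le A<1$ and $\frac12\le r<r'\le1$. Every smooth solution of \eqref{S} in $Q_{r'}$ satisfies
\[
\sup_{-r^2<s<0}\int_{B_r}U^2+\iint_{Q_r}\big(|\nabla U|^2+|Z|^2+\eps^2|\nabla Z|^2\big)\le C\iint_{Q_{r'}}\big(U^2+\eps^2|Z|^2+|F|^2\big),
\]
where $C=C(A,r,r')$ does not depend on $\eps$.
\end{lem}

\pf Multiplying the two equations by $U$ and $Z$ and adding, we get
\begin{align*}
&\tfrac12\partial_s\big(U^2+\tau\eps^2|Z|^2\big)+\big[|\nabla U|^2-(1+a)Z\cdot\nabla U+|Z|^2\big]+\eps^2|\nabla Z|^2\\
&\qquad=F\cdot\nabla U+\nabla\cdot\Big(U\nabla U-U(aZ+F)+\tfrac{\eps^2}2\nabla|Z|^2\Big).
\end{align*}
The square bracket is at least $\frac{1-A}2(|\nabla U|^2+|Z|^2)$. We multiply by $\zeta^2$, where the cut-off function $\zeta$ equals $1$ on $Q_r$ and vanishes near the parabolic boundary of $Q_{r'}$. Integration and Young's inequality give the claim.\epf

The H\"older regularity of the limit equation can now be transferred to large scales, by a compactness argument of the type used by Avellaneda and Lin \cite{AL}.

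\begin{lem}\label{hol}
There are $\alpha>0$ and $C>0$ such that \eqref{H} implies
\[
\Phi(x,t;r)\le C\big(r/\sqrt t\,\big)^\alpha\qquad\text{for all }x\in\R^n\text{ and }1\le r^2\le t<T'.
\]
\end{lem}

\pf By the De Giorgi--Nash theorem \cite[Chapter III]{LSU} there is $\kappa\in(0,\frac14)$ such that $\osc_{Q_\kappa}U\le\frac14$ for every weak solution of $U_s=\nabla\cdot(d\nabla U)$ in $Q_{1/2}$ with measurable $d\in[1-A,1]$ and $\iint_{Q_{1/2}}U^2\le|Q_1|$. We claim that for some $R_0\ge1$,
\begin{equation}\label{step}
\Phi(x,t;\kappa R)\le\tfrac12\Phi(x,t;R)\qquad\text{whenever }R_0^2\le R^2\le t<T'.
\end{equation}
Otherwise there are solutions satisfying \eqref{H}, points $(x_j,t_j)$ and radii $R_j\to\infty$ for which this inequality fails. We rescale by \eqref{resc}, with $\theta_j=\Phi(x_j,t_j;R_j)\in(0,1+K]$ and the minimizing constant $c_j\in[0,A]$. Then
\begin{equation}\label{contra}
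\iint_{Q_1}\big(U_j^2+\eps_j^2|Z_j|^2\big)=|Q_1|,\qquad
\min_c\iint_{Q_\kappa}\big((U_j-c)^2+\eps_j^2|Z_j|^2\big)>\tfrac14|Q_\kappa|.
\end{equation}
By Lemma \ref{cac}, $\nabla U_j$ and $Z_j$ are bounded in $L^2(Q_{1/2})$. Hence $\partial_sU_j$ is bounded in $L^2((-\frac14,0);H^{-1}(B_{1/2}))$. By the Aubin--Lions lemma, along a subsequence we have in $L^2(Q_{1/2})$
\[
U_j\to U,\qquad a_j=c_j+\theta_jU_j\to a\in[0,A],\qquad \nabla U_j\rightharpoonup\nabla U,\qquad Z_j\rightharpoonup Z .
\]
Since $\eps_j\to0$, the second equation in \eqref{S} yields $Z=\nabla U$. The first then yields $U_s=\nabla\cdot((1-a)\nabla U)$, and so $\osc_{Q_\kappa}U\le\frac14$. As $\eps_jZ_j\to0$ in $L^2(Q_{1/2})$, this contradicts \eqref{contra}.

We now iterate \eqref{step}, starting from $R=\sqrt t$. Intermediate radii, and radii between $1$ and $R_0$, are covered by the inequality $\Phi(x,t;r)\le(r'/r)^{(n+2)/2}\Phi(x,t;r')$ for $r\le r'$. This proves the lemma, with $\kappa^\alpha=\frac12$.\epf

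Next, a gradient bound on the scale $R$ allows us to estimate all derivatives linearly by $\Phi$.

\begin{lem}\label{high}
Assume \eqref{H}, let $1\le R^2\le t<T'$, and suppose that $|\nabla u|+|b|\le L/R$ in $\R^n\times(t-R^2,t)$. Then, with $\Psi=\sup_x\Phi(x,t;R)$, we have for all $k\ge0$
\[
R^{k+1}\big(\|\nabla^{k+1}u(t)\|_\infty+\|\nabla^kb(t)\|_\infty\big)+R^{k+3}\|\nabla^k(b-\nabla u)(t)\|_\infty\le C(k,L)\Psi .
\]
\end{lem}

\pf Fix $x$ and use \eqref{resc} with $\theta=1$ and the minimizing $c$. Then $\nabla a=\nabla U$ and $|\nabla U|+|Z|\le L$ for $-1<s<0$. Let $r_k=\frac12+2^{-k-1}$. Denote by $I_k$ the sum, over all spatial multi-indices $|\gamma|\le k$, of the left-hand side in Lemma \ref{cac} for the pair $(\partial^\gamma U,\partial^\gamma Z)$ and $r=r_{k+1}$. That lemma gives $I_0\le C\Psi^2$.

If $|\gamma|=k\ge1$, then $(\partial^\gamma U,\partial^\gamma Z)$ solves \eqref{S} with $F=\partial^\gamma(aZ)-a\partial^\gamma Z$. This is a sum of products of a derivative of $\nabla U$ and a derivative of $Z$, of total order $k-1$. The Gagliardo--Nirenberg product estimate on $B_{r_k}$ gives
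\[
\|F\|_{L^2}\le C\big(\|Z\|_{L^\infty}\|\nabla U\|_{H^{k-1}}+\|\nabla U\|_{L^\infty}\|Z\|_{H^{k-1}}\big).
\]
Thus the integrals of $|F|^2$, $|\partial^\gamma U|^2$ and $\eps^2|\partial^\gamma Z|^2$ over $Q_{r_k}$ are all at most $CI_{k-1}$, and Lemma \ref{cac} shows that $I_k\le CI_{k-1}$. Since $x$ is arbitrary, Sobolev's embedding yields
\begin{equation}\label{Uk}
\|\nabla^{k+1}U(s)\|_\infty\le C\Psi\quad\text{for }-\tfrac14<s\le0,\qquad\sup_y\|Z\|_{L^2(Q_{1/2}(y,0))}\le C\Psi .
\end{equation}

We next observe that a bounded solution of $\eps^2(\tau f_s-\Delta f)+f=g$ in $\R^n\times I$, where $I=[s-\frac1{10},s]$, satisfies
\begin{equation}\label{aux}
\|\nabla^kf(s)\|_\infty\le\sup_{I}\|\nabla^kg\|_\infty+C\eps^2\sup_y\|f\|_{L^2(B_{1/2}(y)\times I)} .
\end{equation}
For $\tau=0$ this is clear, because $(1-\eps^2\Delta)^{-1}$ is a contraction on $L^\infty$. For $\tau>0$ we write Duhamel's formula from a time $\sigma\in[s-\frac1{10},s-\frac1{20}]$. The source contributes at most the first term in \eqref{aux}. The initial value contributes at most $Ce^{-1/(20\tau\eps^2)}\int e^{-|y-y'|}|f(y',\sigma)|\,dy'$ at the point $y$. Averaging over $\sigma$ gives \eqref{aux}.

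By \eqref{Uk} and \eqref{aux} with $f=Z$, we have $\|\nabla^kZ(s)\|_\infty\le C\Psi$ for $-\frac1{10}\le s\le0$ and all $k$. Since $\Psi\le1+K$, the first equation in \eqref{S} gives the same bound for $\nabla^kU_s$. Finally, $W=Z-\nabla U$ solves
\[
\eps^2(\tau W_s-\Delta W)+W=\eps^2\nabla(\Delta U-\tau U_s),
\]
so that $\|\nabla^kW(0)\|_\infty\le C\eps^2\Psi$ by \eqref{aux}. Undoing the scaling completes the proof.\epf

Together, the last two lemmas give diffusive decay of the derivatives and an approximate maximum principle.

\begin{lem}\label{grad}
Assume \eqref{H}, and put
\[
\omega(t)=\osc_{\R^n\times[t/2,t]}u+\sup_{\R^n\times[t/2,t]}|b|\le1+K .
\]
Then for $2\le s\le t<T'$ and $k\ge0$,
\begin{gather}
\|\nabla^{k+1}u(t)\|_\infty+\|\nabla^kb(t)\|_\infty+t\,\|\nabla^k(b-\nabla u)(t)\|_\infty\le C(k)\,\omega(t)\,t^{-\frac{k+1}2},\label{g1}\\
\inf_{\R^n}u(s)-C\int_s^t\frac{\omega(\sigma)}{\sigma^2}d\sigma\le u(\cdot,t)\le\sup_{\R^n}u(s)+C\int_s^t\frac{\omega(\sigma)}{\sigma^2}d\sigma.\label{g2}
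\end{gather}
\end{lem}

\pf Let $\lambda(t)=\|\nabla u(t)\|_\infty+\|b(t)\|_\infty$. By Lemma \ref{loc} there is $L=L(K)$ such that $\lambda\le L$ on $[1,T')$. We claim that for a suitable $N\ge1$ and all integers $j\ge0$,
\begin{equation}\label{ind}
\lambda(t)\le2^{-j}L\qquad\text{if }4^jN\le t<T'.
\end{equation}
This holds for $j=0$. Suppose it holds for $j$, and let $4^{j+1}N\le t<T'$ and $R=2^j$. Then $t-R^2\ge4^jN$, and Lemmas \ref{high} and \ref{hol} give
\[
\lambda(t)\le CR^{-1}\big(R/\sqrt t\,\big)^\alpha\le C2^{-j}N^{-\alpha/2},
\]
with $C$ independent of $j$ and $N$. Choosing $N$ such that $CN^{-\alpha/2}\le L/2$ proves \eqref{ind}.

Hence $\lambda(t)\le2L\sqrt{N/t}$ on $[1,T')$. Lemma \ref{high}, with $R=\sqrt{t/2}$ and $2L\sqrt N$ in place of $L$, now gives \eqref{g1}. Finally,
\[
u_t=(1-u)\Delta u-\nabla u\cdot\nabla u+f,\qquad f=-\nabla\cdot\big(u(b-\nabla u)\big),
\]
and $\|f(t)\|_\infty\le C\omega(t)t^{-2}$ by \eqref{g1}. The maximum principle for bounded solutions of linear parabolic equations yields \eqref{g2}.\epf

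\noindent{\bf Proof of Theorem \ref{th1}}~~
Let $A'=\frac{1+A}2$ and $K'=K+k_0$, and let $T\ge2$, to be fixed below. Let $T'\in(T,\Tm]$ be maximal such that $u\le A'$ in $\R^n\times(0,T')$. By \eqref{bb}, condition \eqref{H} holds with $A'$ and $K'$. For large $T$, \eqref{g2} gives
\[
u(\cdot,t)\le A+\frac{C(1+K')}T\le\frac{A+A'}2\qquad\text{for }T\le t<T'.
\]
Since $\|u(t)\|_\infty$ is continuous for $t>0$, it follows that $T'=\Tm$. Then $\Tm=\infty$ by Lemma \ref{loc}.

Let $\Theta(t)$ be defined like $\Theta$, but on $\R^n\times[T/2,t]$. Then $\omega(\sigma)\le\Theta(t)$ for $T\le\sigma\le t$, so Lemma \ref{grad} shows that $\Theta(t)\le\Theta+C(T^{-1}+T^{-1/2})\Theta(t)$. For large $T$ we conclude that $\omega\le2\Theta$ on $[T,\infty)$. Now \eqref{max} and \eqref{dec} follow from \eqref{g2} and \eqref{g1}.

To prove \eqref{asy}, take any $x_j\in\R^n$ and $R_j\to\infty$, and put
\[
(U_j,Z_j,P_j)(y,s)=(u,R_jb,\rho)(x_j+R_jy,R_j^2s).
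\]
By \eqref{dec}, \eqref{ub} and Lemma \ref{rho}, along a subsequence $U_j\to U$ and $P_j\to P$ locally uniformly in $\R^n\times(0,\infty)$. We may also assume that their common initial values $u_0(x_j+R_j\cdot)$ converge weakly-$\star$ to some $\rho_\star$. Then $P$ satisfies \eqref{weak} with datum $\rho_\star$. For $U_j$ we have
\[
\int_0^\infty\!\!\int\big(U_j(\varphi_s+\Delta\varphi)+U_jZ_j\cdot\nabla\varphi\big)+\int U_j(\cdot,0)\varphi(\cdot,0)=0 .
\]
By \eqref{g1} and the boundedness of $b$, we have $|Z_j|\le Cs^{-1/2}$, and $\|(Z_j-\nabla U_j)(s)\|_\infty\to0$ for each $s>0$. Hence $\int U_jZ_j\cdot\nabla\varphi\,dy\to-\frac12\int U^2\Delta\varphi\,dy$ for each $s>0$. By dominated convergence, $U$ also satisfies \eqref{weak} with datum $\rho_\star$. Lemma \ref{rho} gives $U=P$, and so $(u-\rho)(x_j,R_j^2)\to0$ along the subsequence. This proves that $\|u(t)-\rho(t)\|_\infty\to0$.

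Finally, $w=v-u$ solves $\tau w_t-\Delta w+w=\Delta u-\tau u_t=O(1/t)$, whence $\|w(t)\|_\infty\to0$.\epf

We call a solution \emph{diffusive} if $\Tm=\infty$ and $\limsup_{t\to\infty}\|u(t)\|_\infty<1$. Such a solution is bounded, and Theorem \ref{th1} applies to it after a shift in time.

\begin{cor}\label{cor}
{\rm(i)} Suppose that the solution is diffusive and that the mean of $u_0$ over $B_R(x)$ tends to $m$ as $R\to\infty$, uniformly in $x$. (Such an $m$ exists if $u_0$ is almost periodic.) Then $u(t)\to m$ and $v(t)\to m$ uniformly in $\R^n$.

{\rm(ii)} Every bounded classical solution $(u,v)$ of the two equations in \eqref{ks} on $\R^n\times(-\infty,0)$ with $u\ge0$ and $\sup u<1$ is constant.
\end{cor}

\pf (i) For fixed $t_0$ we have $u(t_0)-u_0=\Delta\int_0^{t_0}u-\nabla\cdot\int_0^{t_0}ub$, and both integrals are bounded. Hence $u(x_j+R_j\cdot,t_0)$ has the same weak-$\star$ limit as $u_0(x_j+R_j\cdot)$, namely $m$. In the preceding proof, started at a large time $t_0$, we therefore have $\rho_\star\equiv m$ and $U\equiv m$.

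(ii) By interior estimates $\nabla v$ is bounded, so Lemma \ref{hol} applies from any initial time. Letting this time tend to $-\infty$, we find that $\Phi(x,t;r)=0$ for all $r\ge1$. Thus $u$ is constant and $\nabla v=0$. Since $v$ is bounded and $\tau v_t=u-v$, we get $v=u$.\epf

\begin{remark}\label{sharp}\rm
The density $1$ is optimal. If $m>1$, then $v=m$ is a centre for the conservative equation $v''=v-me^{v-m}$. Its small periodic orbits, with $u=me^{v-m}$, are nonconstant steady states of \eqref{ks}, depending on one variable, for which $\sup u$ is arbitrarily close to $m$. Hence \eqref{dec} and Corollary \ref{cor}(ii) fail under the hypothesis $u\le A$, for every $A>1$.
\end{remark}

\section{Smallness conditions in uniformly local spaces}

We now give conditions on the data which lead to Theorem \ref{th1}. Let $q=\max\{1,\frac n2\}$. As in \cite{Cao}, a continuity argument with time weights first turns smallness in the scale-invariant norms into smallness in stronger norms. Here this argument is needed only for a short time.

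\begin{thm}\label{th2}
For each $A\in(0,1)$ there are $\eps_0>0$ and $C>0$ with the following property. If $\bar u_0:\R^n\to[0,A]$ is Lipschitz continuous and
\[
\|u_0-\bar u_0\|_{q,\ul}+\|\nabla v_0\|_{n,\ul}+\|\nabla\bar u_0\|_\infty\le\eps
\]
for some $\eps\in(0,\eps_0]$, then the solution of \eqref{ks} is global, bounded and diffusive. If $\bar u_0$ is a constant $m$, then for all $t>0$,
\begin{equation}\label{stab}
\|u(t)-m\|_{q,\ul}+\min\{1,t\}\|u(t)-m\|_\infty+\sqrt t\,\|\nabla v(t)\|_\infty\le C\eps .
\end{equation}
\end{thm}

\pf Let $\bar u(t)=e^{t\Delta}\bar u_0$, so that $0\le\bar u\le A$ and $|\nabla\bar u|\le\eps$. The function $w=u-\bar u$ satisfies
\begin{equation}\label{w}
w(t)=e^{t\Delta}w(0)-\int_0^t\nabla\cdot e^{(t-s)\Delta}(wb+\bar ub)(s)\,ds .
\end{equation}
For $0<t<\min\{1,\Tm\}$ put
\[
X=X(t)=\sup_{0<s\le t}\big(\|w(s)\|_{q,\ul}+s\|w(s)\|_\infty\big).
\]
Since $\frac n{2q}\le1$, Lemma \ref{heat} gives $\|\nabla^ke^{t\Delta}f\|_\infty\le Ct^{-k/2}(1+t^{-1})\|f\|_{q,\ul}$. We first show that
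\begin{equation}\label{bX}
\|b(t)\|_{q,\ul}+\sqrt t\,\|b(t)\|_\infty\le C(\eps+X).
\end{equation}
Insert $u=\bar u+w$ into \eqref{db}. Since $q\le n$, the terms coming from $\nabla v_0$ and $\bar u$ contribute at most $C\eps$ to the left-hand side of \eqref{bX}. The term coming from $w$ is at most $CX$ in $L^q_\ul$. In $L^\infty$ it is at most $CX$ times
\begin{align*}
&\int_0^{t/2}(t-s)^{-\frac32}ds+\int_{t/2}^t(t-s)^{-\frac12}s^{-1}ds&&\text{if }\tau>0,\\
&t^{-1}\int_0^t\sigma^{-\frac12}d\sigma+\int_t^\infty e^{-\sigma}\sigma^{-\frac12}(1+\sigma^{-1})\,d\sigma&&\text{if }\tau=0 .
\end{align*}
Both expressions are bounded by $Ct^{-1/2}$, which proves \eqref{bX}. Using \eqref{bX} in \eqref{w}, we obtain
\begin{align*}
\|w(t)\|_{q,\ul}&\le C\eps+C(\eps+X)\int_0^t(t-s)^{-\frac12}\big(Xs^{-\frac12}+1\big)ds,\\
\|w(t)\|_\infty&\le\frac{C\eps}t+C(\eps+X)\Big(X\int_0^{t/2}(t-s)^{-\frac32}s^{-\frac12}ds\\
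&\hspace{2cm}+X\int_{t/2}^t(t-s)^{-\frac12}s^{-\frac32}ds+\int_0^t(t-s)^{-\frac12}s^{-\frac12}ds\Big).
\end{align*}
Therefore
\[
X\le c_1\eps+c_2(X+\sqrt t\,)(\eps+X),
\]
where $c_1\ge1$ and $c_1\eps$ bounds the contribution of $e^{t\Delta}w(0)$. The integral in \eqref{w} tends to $0$ in $L^\infty$ as $t\to0$, so $X(0+)\le c_1\eps$. Also, $X$ is continuous for $t>0$. Fix $t_1\in(0,1)$ and take $\eps_0$ such that $c_2(2c_1\eps_0+\sqrt{t_1})\le\frac14$. For $t\le t_1$, the bound $X\le2c_1\eps$ then implies $X\le\frac74c_1\eps$. Hence $\Tm>t_1$ and $X(t_1)\le2c_1\eps$. In particular,
\[
\|w(t_1)\|_\infty+\|b(t_1)\|_\infty\le C\eps .
\]

Let $T$ be the time given by Theorem \ref{th1} for the density $A_1=\frac{1+A}2$ and $K=1$. Put $y(t)=\sup_{t_1\le s\le t}\|w(s)\|_\infty$. By \eqref{db}, $\|b(t)\|_\infty\le C(\eps+y(t))$. As long as $y\le1$, we thus have
\[
y(t)\le C\eps+C\int_{t_1}^t(t-s)^{-\frac12}(\eps+y(s))\,ds .
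\]
For small $\eps_0$, the singular Gronwall lemma \cite[Lemma 7.1.1]{He} shows that $\Tm>t_1+T$ and that $y+\|b\|_\infty\le c_3\eps\le A_1-A$ on $[t_1,t_1+T]$. So $u\le A_1$ on this interval, and Theorem \ref{th1} applies from the time $t_1$.

If $\bar u_0\equiv m$, then $\Theta\le C\eps$. In this case \eqref{stab} follows from the above estimates for $t\le t_1+T$, and from \eqref{max} and \eqref{dec} afterwards.\epf

\begin{remark}\rm
By even reflection, Theorem \ref{th2} and Corollary \ref{cor}(i) apply to the Neumann problem in any rectangular box with sides of length at least $1$. The smallness threshold does not depend on the box.
\end{remark}

\section{Planar data with subcritical local mass}

In this section $n=2$. The data may now be large, and may consist of infinitely many concentrated clusters.

\begin{thm}\label{th3}
Let $M\in(0,8\pi)$ and $K>0$. There is $R>0$ such that the solution of \eqref{ks} is global, bounded and diffusive whenever $\|u_0\|_\infty+\|v_0\|_{W^{1,\infty}}\le K$ and
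\[
\int_{B_R(x)}u_0\le M\quad\text{and}\quad\|v_0\|_{H^1(B_R(x))}\le K\qquad\text{for all }x\in\R^2 .
\]
\end{thm}

For $\tau=0$ the constant $8\pi$ cannot be increased, since sufficiently concentrated data of any larger total mass blow up \cite{CC}.

We shall compare the solution locally with solutions of finite mass. Global existence of the latter is known \cite{CC,Mi}, but we need bounds which are uniform in the data, together with eventual smallness. The proof uses a variant of Nagai's modified entropy \cite{Na}, and local moments as in \cite{BZ}. We also use Ruf's Trudinger--Moser inequality \cite{Ruf}: with $\|\phi\|_{H^1}^2=\int(|\nabla\phi|^2+\phi^2)$,
\begin{equation}\label{ruf}
k_1:=\sup_{\|\phi\|_{H^1}\le1}\int_{\R^2}\big(e^{4\pi\phi^2}-1\big)<\infty .
\end{equation}

\begin{lem}\label{fin}
Let $M\in(0,8\pi)$ and $K>0$. There are $K_\star\ge K$ and $t_\star>0$ with the following property. If $u_0$ and $v_0$ have compact support, $\|u_0\|_1\le M$ and $\|u_0\|_\infty+\|v_0\|_{W^{1,\infty}}+\|v_0\|_{H^1}\le K$, then $\Tm=\infty$, $u\le K_\star$ for all $t>0$, and $u\le\frac14$ for $t\ge t_\star$.
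\end{lem}

\pf The solution and its derivatives decay exponentially in $x$, locally uniformly in $t\in(0,\Tm)$. This justifies the integrations by parts below and gives $\|u(t)\|_1\le M$. Let $\delta\in(0,\frac1e)$ and $\ell=\ln\frac1\delta$. Constants may depend on $M$ and $K$, but depend on $\delta$ only where indicated.

\emph{Step 1. Energy.} Let $h_\delta(u)=(u+\delta)\ln(1+\frac u\delta)-u$, so that $h_\delta\ge h_1\ge0$, and let $H=\int h_1(u)$. Young's inequality $uf\le h_1(u)+e^f-f-1$ for $f\ge0$, together with \eqref{ruf}, gives
\begin{equation}\label{tm}
\int u\phi^2\le\frac{H+k_1}{4\pi}\|\phi\|_{H^1}^2\qquad\text{for all }\phi\in H^1(\R^2).
\end{equation}
With $\mu=\sqrt{M/8\pi}<1$, we infer that $\int uv\le(M\int uv^2)^{1/2}\le\mu(H+k_1+\frac12\|v\|_{H^1}^2)$. Consequently
\[
E:=k_1+\int h_\delta(u)-\int uv+\tfrac12\|v\|_{H^1}^2\ge(1-\mu)\big(H+\tfrac12\|v\|_{H^1}^2\big).
\]
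Put $J=\nabla u-u\nabla v$ and $D=\frac12\int\frac{|J|^2}{u+\delta}+\tau\int v_t^2$. Then
\[
E'=-\int\frac{J\cdot(J-\delta\nabla v)}{u+\delta}-\tau\int v_t^2\le-D+\frac\delta2\int|\nabla v|^2\le-D+\frac\delta{1-\mu}E .
\]
Since $E(0)\le C\ell$, it follows that
\begin{equation}\label{en}
H(t)+\int_0^tD\le C\ell\qquad\text{for }t<\min\{\Tm,1/\delta\}.
\end{equation}

\emph{Step 2. Boundedness up to the time $1/\delta$.} This step is standard (compare \cite{NSY}). As $v\ge0$,
\[
\frac d{dt}\|u\|_2^2+2\|\nabla u\|_2^2=-\int u^2\Delta v\le\|u\|_3^3+C\tau\|v_t\|_2\|u\|_2\|\nabla u\|_2 .
\]
For $\lambda>e$, the Gagliardo--Nirenberg inequality gives
\[
\|u\|_3^3\le C\|(u-\lambda)_+\|_1\|\nabla u\|_2^2+4\lambda^2M,\qquad\text{where}\quad\|(u-\lambda)_+\|_1\le\frac H{\ln\lambda-1}.
\]
Taking $\lambda=\lambda(\delta)$ large, we obtain $\|u\|_2\le C(\delta)$ from \eqref{en} and Gronwall's lemma. Then $\|b\|_6\le C(\delta)$ by \eqref{db}, and so $\|ub\|_4\le C(\delta)\|u\|_\infty^{11/12}$. Now \eqref{du} yields $\sup_t\|u\|_\infty\le K+C(\delta)\sup_t\|u\|_\infty^{11/12}$ on compact subintervals of $[0,\min\{\Tm,1/\delta\})$. Hence $\Tm>1/\delta$, and $u\le C(\delta)$ for $t\le1/\delta$.

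\emph{Step 3. Smallness at one time.} By \eqref{en} there is $t_0\in(0,\frac1{2\delta})$ with $D(t_0)\le C\delta\ell$. All functions in this step are evaluated at $t_0$. The kernel $G$ of $(1-\Delta)^{-1}$ satisfies
\[
\nabla G(z)=-g(|z|)\frac z{2\pi|z|^2},\qquad0\le g(r)\le\min\{1,Ce^{-r/2}\}.
\]
We have $\nabla v=\nabla G*u-\xi$, where $\xi=\tau\nabla G*v_t$. By Plancherel's theorem and \eqref{tm},
\begin{equation}\label{xi}
\|\xi\|_{H^1}\le\tau\|v_t\|_2\le C\sqrt{\delta\ell},\qquad\int u|\xi|\le C\sqrt\delta\,\ell .
\end{equation}
Fix $x_0\in\R^2$, let $\delta^{-1/8}\le r\le\delta^{-1/4}$, and write $M_r=\int_{B_r(x_0)}u$. Choose $\psi\in C_0^\infty(B_{2r}(x_0))$ with $\psi=|x-x_0|^2$ in $B_r(x_0)$, $|\nabla\psi|\le Cr$ and $|\nabla^2\psi|\le C$. Testing $J$ with $\nabla\psi$ and symmetrizing, we find
\[
\int u\Delta\psi+\frac12\iint u(x)u(y)\nabla G(x-y)\cdot\big(\nabla\psi(x)-\nabla\psi(y)\big)=\int(u\xi-J)\cdot\nabla\psi .
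\]
Since $\int_{B_{2r}(x_0)}|J|\le(2D)^{1/2}(M+4\pi r^2\delta)^{1/2}$, the right-hand side is at most $Cr\sqrt\delta\,\ell\le C\delta^{1/5}$.

The first integral on the left is at least $4M_r-C(M_{3r}-M_r)$. In the second term, pairs with $x,y\in B_r(x_0)$ contribute at least $-M_r^2/2\pi$. The other pairs in $B_{3r}(x_0)$ contribute at least $-C(M_{3r}-M_r)$. For all remaining pairs the integrand vanishes unless $|x-y|\ge r$, so they contribute at least $-Ce^{-r/2}$. Altogether,
\[
\Big(4-\frac M{2\pi}\Big)M_r\le C(M_{3r}-M_r)+C\delta^{1/5}.
\]
Thus $M_r\le\vartheta M_{3r}+C\delta^{1/5}$, with $\vartheta\in(0,1)$ independent of $\delta$. We iterate this $\lfloor\ell/(8\ln3)\rfloor$ times, starting from $r=\delta^{-1/8}$. As $x_0$ is arbitrary, we obtain $\beta>0$, independent of $\delta$, such that
\[
\|u\|_{1,\ul}\le C\delta^\beta .
\]

To estimate $\nabla v$, let $\eta$ be a vector field supported in $B_1(x_0)$ with $\|\eta\|_2=1$, and let $\phi=\nabla\cdot(G*\eta)$. Then $\|\phi\|_{H^1}\le1$, and $|\phi|\le Ce^{-|x-x_0|/2}$ outside $B_2(x_0)$. By \eqref{tm},
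\[
\Big|\int\eta\cdot(\nabla G*u)\Big|=\Big|\int u\phi\Big|\le\Big(\int_{B_2(x_0)}u\Big)^{\frac12}\Big(\int u\phi^2\Big)^{\frac12}+C\|u\|_{1,\ul}\le C\sqrt{\delta^\beta\ell}.
\]
In view of \eqref{xi}, $\|u(t_0)\|_{1,\ul}+\|\nabla v(t_0)\|_{2,\ul}$ tends to $0$ as $\delta\to0$, uniformly in the data.

We now fix $\delta$ so small that Theorem \ref{th2}, with $m=0$, applies from the time $t_0$ and \eqref{stab} gives $u\le\frac14$ for $t\ge t_0+1$. Since $t_0+1\le1/\delta$, Step 2 covers the earlier times, and the lemma holds with $t_\star=1/\delta$.\epf

\noindent{\bf Proof of Theorem \ref{th3}}~~
Let $K_\star$ and $t_\star$ be given by Lemma \ref{fin} for $M$ and $5K$. Let $T$ be given by Theorem \ref{th1} for $A=\frac12$ and the gradient bound $K+k_0(K_\star+1)$. Let $T'\le\min\{\Tm,t_\star+T\}$ be maximal such that $u\le K_\star+1$ in $\R^2\times(0,T')$. By \eqref{du}, $T'>0$.

Let $R\ge4$ and $x_0\in\R^2$. Choose $\chi\in C_0^\infty(B_R(x_0))$ with $0\le\chi\le1$, $|\nabla\chi|\le1$ and $\chi=1$ in $B_{R/2}(x_0)$. Lemma \ref{fin} applies to the solution $(\tilde u,\tilde v)$ with data $(\chi u_0,\chi v_0)$. We compare the two solutions in the norm
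\[
\|f\|_*=\sup_x\frac{|f(x)|}{1+|x-x_0|}.
\]
The form of the heat kernel shows that $\|\nabla^ke^{t\Delta}f\|_*\le Ct^{-k/2}(1+\sqrt t\,)\|f\|_*$ for $k=0,1$. Moreover,
\[
\|u_0-\chi u_0\|_*+\|\nabla v_0-\nabla(\chi v_0)\|_*\le C/R .
\]
Let $\tilde b=\nabla\tilde v$ and $y(t)=\sup_{s\le t}\|(u-\tilde u)(s)\|_*$. By \eqref{bb}, $b$ and $\tilde b$ are bounded on $(0,T')$ independently of $R$ and $x_0$. Since $ub-\tilde u\tilde b=(u-\tilde u)b+\tilde u(b-\tilde b)$, formulas \eqref{db} and \eqref{du} give, for $t<T'$,
\[
\|(b-\tilde b)(t)\|_*\le\frac CR+Cy(t),\qquad y(t)\le\frac CR+C\int_0^t(t-s)^{-\frac12}y(s)\,ds .
\]
By the singular Gronwall lemma, $|u(x_0,t)-\tilde u(x_0,t)|\le c_4/R$ for $t<T'$, where $c_4$ depends only on $M$, $K$ and $\tau$.

Take $R\ge4c_4$. Since $x_0$ is arbitrary, $u\le K_\star+\frac14$ in $\R^2\times(0,T')$. This forces $T'=t_\star+T<\Tm$. The same comparison gives $u\le\frac12$ in $\R^2\times[t_\star,t_\star+T]$. By \eqref{bb}, Theorem \ref{th1} now applies from the time $t_\star$.\epf

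\end{document}
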